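\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{zerofree}{Zero-free theorem}

\newcommand{\pL}{\mathrm{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{The Fitting subgroup and orbits of Engel maps on finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
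\maketitle

\begin{abstract}
Let $G$ be a finite group in which every Engel map $g\mapsto[g,u]$ has at most $\kappa$ cycles other than $\{1\}$. We prove that the quotient of $G$ by its Fitting subgroup has a cyclic normal subgroup of index bounded by a polynomial in $\kappa$. Popovi\'c and Wilson raised the problem of whether $\kappa$ bounds the index of the Fitting subgroup itself, and linked it with Mersenne primes. Using a recent zero-free theorem for Hecke $L$-functions, we show that the answer is negative, even for $\kappa=1$, and that it remains negative when $[x,y]$ is replaced by any other commutator word.
\smallskip

\noindent AMS classification (2020): 20D25, 20F45, 20D05, 11A07
\end{abstract}

\section{Introduction}

In 1936, Zorn \cite{zorn} showed that the finite nilpotent groups are the finite groups satisfying an Engel law. This can be read as a statement about iteration. Given an element $u$ of a finite group $G$, consider the \emph{Engel map}
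$$\varepsilon_u\colon G\to G,\qquad \varepsilon_u(g)=[g,u]=g^{-1}g^u.$$
Its periodic points fall into cycles, one of which is $\{1\}$. Following Popovi\'c and Wilson \cite{PW}, we refer to the remaining cycles as \emph{eventual orbits}. Zorn's theorem says that $G$ is nilpotent exactly when no Engel map has an eventual orbit.

Bray, Wilson and Wilson \cite{BWW} found that the maps $\theta_u(g)=[g^{-u},g]$ detect solubility in the same way. A quantitative form of their result was given in \cite{PW}: if these maps have at most $\kappa$ eventual orbits, then the soluble radical $\rR(G)$ has index at most $\kappa^{200+\log\log\kappa}$. That paper also raises the corresponding problem for Zorn's theorem. \emph{Does the number of eventual orbits of the Engel maps bound the index of the Fitting subgroup $\rF(G)$?} It is pointed out there that if $q-1$ is a Mersenne prime, then no Engel map on $\F_q\rtimes\F_q^\times$ has more than one eventual orbit. So a positive answer would imply that there are only finitely many Mersenne primes.

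More is known when one counts periodic points instead of cycles. The periodic points of $\varepsilon_u$ form the \emph{Engel sink} of $u$, and Khukhro and Shumyatsky \cite[Theorem 3.1]{KS18} proved that a bound on the sizes of all Engel sinks bounds the order of the nilpotent residual. Results about the sink of a single element were obtained in \cite{GT,KS26}. These theorems give no information in our setting, since a single cycle may be arbitrarily long.

Here we solve the problem. We show that the number of eventual orbits controls all of $G/\rF(G)$ except for one cyclic subgroup, and that it does not control this subgroup. Write $\rF_2(G)$ for the preimage in $G$ of $\rF(G/\rF(G))$.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. If $G$ is a finite group and $\varepsilon_u$ has at most $\kappa$ eventual orbits for each $u\in G$, then $G/\rF(G)$ has a cyclic characteristic subgroup of index at most $(\kappa+1)^c$. In particular,
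$$|G:\rF_2(G)|\leqslant(\kappa+1)^c.$$
\end{theorem}

\begin{theorem}\label{negative}
\begin{enumerate}
\item[\rm(a)] For every prime $r$, with fewer than $10^{14}$ exceptions, there are infinitely many finite groups $G$ such that $|G:\rF(G)|=r$ and each Engel map on $G$ has at most one eventual orbit.
\item[\rm(b)] Let $w(x,y)$ be any word in the derived subgroup of the free group on $x,y$. Then there is a number $\kappa$ such that, for all but finitely many primes $r$, there are infinitely many finite groups $G$ with $|G:\rF(G)|=r$ on which each map $g\mapsto w(g,u)$ has at most $\kappa$ eventual orbits.
\end{enumerate}
\end{theorem}

Thus $\rF_2(G)$ is the first term of the Fitting series whose index can be bounded by counting the eventual orbits of a commutator word.

Theorem \ref{main} combines two estimates, of which only the second depends on the classification of the finite simple groups. We have not tried to optimize the exponents.

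\begin{theorem}\label{parts}
Let $G$ be a finite group.
\begin{enumerate}
\item[\rm(a)] If $G$ is soluble and $\varepsilon_u$ has at most $\kappa$ eventual orbits for each $u\in G$, then $G/\rF(G)$ has a cyclic characteristic subgroup of index at most $(\kappa+1)^{55}$.
\item[\rm(b)] If $\varepsilon_u$ has at most $\kappa$ eventual orbits for each $2$-element $u\in G$, then $|G:\rR(G)|\leqslant(\kappa+1)^{c_0}$, where $c_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

The groups in Theorem \ref{negative} are Frobenius groups. In their construction, the following result takes the place of the Mersenne primes.

\begin{theorem}\label{arith}
Let $f\in\Z[t,t^{-1}]$ be non-zero, with a zero of multiplicity $m\geqslant1$ at $t=1$. For all but finitely many primes $r$ there are infinitely many primes $p\equiv1\pmod r$ with the following property: for every $h\in\F_p^\times$ of order $r$, the element $f(h)$ is non-zero and generates the subgroup of index $m$ in $\F_p^\times$. When $f=t-1$ there are fewer than $10^{14}$ exceptional primes $r$.
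\end{theorem}

For $f=t-1$ this asks that $r-1$ algebraic integers be primitive roots simultaneously. Variants of Artin's conjecture over number fields have usually been studied under the generalized Riemann hypothesis, as in Lenstra \cite{lenstra}. The recent preprint \cite{OAI} proves the infinitude assertion in Artin's conjecture for each admissible rational integer, and the companion \cite{OAI2} applies its ingredients to finite sets of rational primes. The primes $p$ constructed in \cite{OAI} do not serve our purpose, because $p-1$ has no small odd prime factors. We need $r$ to divide $p-1$, and must then prevent all the elements $h-1$ from being $r$th powers. We do this with a valuation, and we deal with the large prime factors of $p-1$ by treating many primes $r$ at once, adapting the pigeonhole method of Gupta and Murty \cite{GM} and Heath-Brown \cite{HB}.

We do rely on one result of \cite{OAI}, its zero-free theorem for Hecke $L$-functions of cyclotomic fields, which is quoted in Section 6. Theorems \ref{negative} and \ref{arith} depend on this result; Theorems \ref{main} and \ref{parts} do not.

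\section{Preliminary results and reductions}

Apart from free groups and the groups attached to number fields, all groups are finite. If $u$ acts as an automorphism of a group $X$, we write $\omega_X(u)$ for the number of cycles of $x\mapsto[x,u]$ on $X$, \emph{including} $\{1\}$. We put
$$\omega(G)=\max\{\omega_G(u)\mid u\in G\},\qquad
\omega_2(G)=\max\{\omega_G(u)\mid u\hbox{ a $2$-element of }G\}.$$
So the hypothesis of Theorem \ref{main} is that $\omega(G)\leqslant\kappa+1$. Our first lemma is the counterpart of \cite[Lemma 1]{PW}.

\begin{lemma}\label{basic}
Let $u$ act on $X$.
\begin{enumerate}
\item[\rm(a)] If $Z\trianglelefteq Y\leqslant X$ and $Y,Z$ are $u$-invariant, then $\omega_{Y/Z}(u)\leqslant\omega_X(u)$.
\item[\rm(b)] If $X=X_1\times X_2$ with $u$-invariant factors, then $\omega_X(u)\geqslant\omega_{X_1}(u)\,\omega_{X_2}(u)$.
\item[\rm(c)] The functions $\omega$ and $\omega_2$ do not increase on passing to sections, and $\omega_2(G_1\times G_2)\geqslant\omega_2(G_1)\,\omega_2(G_2)$.
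\end{enumerate}
\end{lemma}

\begin{proof}
Take a preimage in $Y$ of a point on a cycle in $Y/Z$. Its iterates enter a cycle that maps onto the given one, and (a) follows. In (b), each cycle in $X$ projects onto a pair of cycles, and every pair occurs. Part (c) follows because $2$-elements of a quotient lift to $2$-elements.
\end{proof}

All of our lower bounds come from the next observation.

\begin{lemma}\label{count}
Let $u$ act on $X$.
\begin{enumerate}
\item[\rm(a)] If $X$ is abelian and the endomorphism $u-1$ of $X$ is invertible of order at most $n$, then $\omega_X(u)\geqslant|X|/n$.
\item[\rm(b)] There are at most $\omega_X(u)$ cyclic $u$-invariant subgroups $Z$ of $X$ with $\rC_Z(u)=1$, counting the trivial subgroup.
\item[\rm(c)] There are at most $\omega_X(u)$ elements $x\in X$ with $x^3=1$ and $x^u=x^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the Engel map is $u-1$. In (b) it restricts to an automorphism of $Z$, and so has a cycle consisting of generators of $Z$. In (c) we have $[x,u]=x^{-2}=x$.
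\end{proof}

We shall often produce many subgroups or elements as in (b) and (c) by conjugating one of them by elements that centralize $u$. This device comes from \cite[Lemma 2]{PW}.

\begin{proof}[Deduction of Theorem $\ref{main}$ from Theorem $\ref{parts}$]
The group $R=\rR(G)$ inherits the hypothesis, and $\rF(R)=\rF(G)$. The cyclic characteristic subgroup of $R/\rF(G)$ given by Theorem \ref{parts}(a) is characteristic in $G/\rF(G)$, and by Theorem \ref{parts}(b) its index there is at most $(\kappa+1)^{55+c_0}$. Being cyclic and normal, it lies in $\rF(G/\rF(G))$.
\end{proof}

\begin{proof}[Deduction of Theorem $\ref{negative}$ from Theorem $\ref{arith}$]
Since $w$ has exponent sum zero in both variables, we can write
$$w=\prod_i\,(x^{y^{n_i}})^{a_i}\qquad\hbox{with}\quad \sum_ia_i=0.$$
Put $f=\sum_ia_it^{n_i}$, so that $f(1)=0$. For primes $r,p$ with $p\equiv1\pmod r$, let $G=\F_p\rtimes H$, where $H$ is the subgroup of order $r$ in $\F_p^\times$. Then $\rF(G)=\F_p$ has index $r$. If $u\in G$ has image $h$ in $H$, then $g\mapsto w(g,u)$ maps $G$ into $\F_p$ and acts on $\F_p$ as multiplication by $f(h)$. Hence it has no eventual orbits if $f(h)=0$, and $|\F_p^\times:\langle f(h)\rangle|$ of them otherwise.

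If $f=0$, then (b) holds with $\kappa=0$ by Dirichlet's theorem. Otherwise it holds with $\kappa=m$ by Theorem \ref{arith}. For $w=[x,y]$ we have $f=t-1$ and $m=1$, and this gives (a).
\end{proof}

We prove Theorem \ref{parts}(a) in Section 3, Theorem \ref{parts}(b) in Sections 4 and 5, and Theorem \ref{arith} in Section 6.

\section{Soluble groups}

By a \emph{completely reducible module} for a group we mean a finite direct sum of irreducible modules over finite prime fields, whose characteristics may differ.

\begin{lemma}\label{nilp}
Let $N$ be a nilpotent group and $V$ a faithful completely reducible $N$-module. Suppose that $\omega_V(u)\leqslant\omega$ for all $u\in N$.
\begin{enumerate}
\item[\rm(a)] The group $N$ has an abelian subgroup of index at most $\omega$.
\item[\rm(b)] If $N$ is abelian, then it has a cyclic subgroup of index at most $\omega$.
\end{enumerate}
\end{lemma}

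\begin{proof}
We may assume that $N\ne1$. After discarding summands, we may also assume that $V=W_1\oplus\dots\oplus W_k$ with each $W_i$ irreducible, and that no sum of $k-1$ of the $W_i$ is faithful. The kernel of the action on $\bigoplus_{j\ne i}W_j$ is a non-trivial normal subgroup, so it contains an element $z_i\ne1$ of $\rZ(N)$. The central element $z=z_1\cdots z_k$ then acts non-trivially on every $W_i$.

Let $E_i$ be the field $\mathrm{End}_N(W_i)$ and put $n_i=\dim_{E_i}W_i$. Then $z-1$ acts on $W_i$ as a scalar $\tau_i\in E_i^\times$.

(a) By Lemma \ref{count}(a) we have $\omega_{W_i}(z)\geqslant|E_i|^{n_i-1}\geqslant2^{n_i-1}$. The group $N_i$ induced by $N$ on $W_i$ is an absolutely irreducible nilpotent subgroup of $\GL_{n_i}(E_i)$, and so it is monomial over the algebraic closure of $E_i$. A nilpotent permutation group of degree $n$ has order at most $2^{n-1}$ (see \cite{dixon}). Therefore $N_i$ has an abelian subgroup of index at most $2^{n_i-1}$. As $N$ embeds in $\prod N_i$, it has an abelian subgroup of index at most $\prod\omega_{W_i}(z)\leqslant\omega$.

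(b) Now each $n_i$ is $1$. Identify $W_i$ with $E_i$, and $N$ with a subgroup of $T=\prod E_i^\times$. On the subset $T$ of $V$, the map $z-1$ is multiplication by $\tau=(\tau_1,\dots,\tau_k)$. Hence
$$\omega\geqslant|T:\langle\tau\rangle|\geqslant|N:N\cap\langle\tau\rangle|,$$
and $N\cap\langle\tau\rangle$ is cyclic.
\end{proof}

Next we bound the automorphisms that can be induced on a cyclic normal subgroup, whose own order is not under control.

\begin{lemma}\label{auto}
Let $V$ be a faithful completely reducible module for a group $H$, and put $\omega=\omega(V\rtimes H)$. Let $Q$ be a cyclic normal subgroup of $H$ of squarefree order. If $u\in H$ induces an automorphism of order $n$ on $Q$, then $n\leqslant\omega^{41}$.
\end{lemma}

\begin{proof}
We may assume that $n>1$. Then $\omega\geqslant2$, by Lemma \ref{count}(b). For each prime $r$ dividing $n$, let $d_r$ and $u_r$ be the $r$-parts of $n$ and $u$. Choose a subgroup $Q_r\leqslant Q$ of prime order on which $u_r$ induces an automorphism of order $d_r$, and an irreducible $H$-submodule $W_r$ of $V$ on which $Q_r$ acts non-trivially. Since $Q_r$ is normal in $H$, we have $\rC_{W_r}(Q_r)=0$.

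Fix $r$ for the moment. Write $d=d_r$ and $W=W_r$, and let $p$ be the characteristic of $W$; thus $p\ne|Q_r|$. Over the algebraic closure of $\F_p$, the module $W$ is a sum of eigenspaces belonging to non-trivial characters of $Q_r$. Each of $u$ and $u_r$ permutes these eigenspaces in cycles of length divisible by $d$. Consequently
\begin{equation}\label{charpoly}
\hbox{the characteristic polynomials of $u$ and $u_r$ on $W$ lie in $\F_p[t^d]$.}
\end{equation}

\medskip\noindent{\em Case} 1. Suppose that $p\ne r$.

Let $u_r$ act on $W$ with order $r^a$, so that $r^a\geqslant d$, and put $v=u_r^{r^{a-1}}$. Some eigenvalue $\lambda$ of $u_r$ has order $r^a$. By \eqref{charpoly}, the products of $\lambda$ with the $d$th roots of unity are all eigenvalues, and at least $\varphi(d)$ of them have order $r^a$. So $Y=[W,v]$ has dimension at least $\varphi(d)$, and $v-1$ is invertible on $Y$.

If $r=2$, then $v-1$ acts on $Y$ as $-2$, and Lemma \ref{count}(a) gives $\omega\geqslant p^{d/2-1}$. Let $r$ be odd. The operator
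$$\tau=v+v^{-1}-2=v^{-1}(v-1)^2$$
on $Y$ is invertible and semisimple, with at most $(r-1)/2$ distinct eigenvalues. It therefore generates an $\F_p$-algebra of dimension at most $(r-1)/2$, and has order less than $p^{(r-1)/2}$. Since $(v-1)^{2r}=\tau^r$, Lemma \ref{count}(a) gives
$$\omega\geqslant\frac{p^{\varphi(d)-(r-1)/2}}{2r}\geqslant\frac{2^{\varphi(d)/2}}{2r}\geqslant\frac{2^{d/3}}{2d}.$$

\medskip\noindent{\em Case} 2. Suppose that $p=r$ and $u$ is not unipotent on $W$.

By \eqref{charpoly}, the characteristic polynomial of $u$ is a $d$th power. So $W$ has a $\langle u\rangle$-submodule $Y$ on which $u$ has characteristic polynomial $g^d$, where $g\ne t-1$ is monic and irreducible. Put $q=p^{\deg g}$. Then $(t-1)^{q-1}\equiv1\pmod g$, and as $d$ is a power of $p$ it follows that $(u-1)^{(q-1)d}=1$ on $Y$. Since $|Y|=q^d$, we obtain $\omega\geqslant q^{d-1}/d$.

\medskip
In both cases $2^{d/3}\leqslant2d\omega$. Now $2^{d/3}>2d\cdot2^{d/20}$ for $d\geqslant20$, and $\omega\geqslant2$; hence $d\leqslant20\log_2\omega$. The least common multiple of the positive integers up to $y$ is at most $4^y$ (see \cite{hanson}). So the product of the numbers $d_r$, taken over all primes $r$ that fall under Case 1 or Case 2, is at most $\omega^{40}$.

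Let $\pi$ be the set of the remaining primes. It is enough to show that $\prod_{r\in\pi}d_r\leqslant\omega$. For $r\in\pi$, the module $W_r$ has characteristic $r$, and $u$ acts on it as the unipotent element $u_r$. Put
$$v=\prod_{r\in\pi}u_r^{d_r/r},\qquad W^*=\bigoplus_{r\in\pi}W_r,\qquad Q^*=\langle Q_r\mid r\in\pi\rangle.$$
On $W_r$ we have $v-1=(u_r-1)^{d_r/r}$. Here $u_r-1$ is nilpotent and $\dim W_r\geqslant d_r$, and so
$$|\rC_{W_r}(v)|\geqslant r^{d_r/r}\geqslant d_r.$$
The element $v$ acts non-trivially on each $Q_r$ with $r\in\pi$, because its $r$-part does. Thus $\rC_{Q^*}(v)=1$. Moreover $\rN_{W^*}(Q^*)=\rC_{W^*}(Q^*)=0$, so the conjugates of $Q^*$ by the elements of $\rC_{W^*}(v)$ are distinct. Lemma \ref{count}(b) applies to all of these conjugates, and gives $\omega\geqslant|\rC_{W^*}(v)|\geqslant\prod_{r\in\pi}d_r$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{parts}${\rm(a)}]
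Put $\omega=\omega(G)$, $H=G/\rF(G)$ and $V=\rF(G)/\Phi(G)$. By a theorem of Gasch\"utz \cite[Theorem 1.12]{MW}, $V$ is a faithful completely reducible $H$-module and $G/\Phi(G)\cong V\rtimes H$. By Clifford's theorem, $V$ is also completely reducible for every normal subgroup of $H$.

Let $N=\rF(H)$. By Lemma \ref{nilp}(a), $N$ has an abelian subgroup of index at most $\omega$. The Chermak--Delgado theorem \cite[Theorem 1.41]{isaacs} then provides a characteristic abelian subgroup $A$ of $N$ of index at most $\omega^2$. By Lemma \ref{nilp}(b), $A$ has a cyclic subgroup $Z$ of index $m\leqslant\omega$. The subgroup $C=A^m$ satisfies $Z^m\leqslant C\leqslant Z$. So $C$ is cyclic and characteristic in $H$, and $|N:C|\leqslant\omega^4$.

Let $Q$ be the product of the subgroups of prime order in $C$, and let $D=\rC_H(Q)$. An automorphism of $C$ that is trivial on $Q$ is trivial on every composition factor of $C$. Hence $C$ lies in the hypercentre of $D$, and $\rF(D/C)=\rF(D)/C\leqslant N/C$. By the theorem of P\'alfy and Wolf \cite[Theorem 3.5]{MW}, together with that of Gasch\"utz, every soluble group $X$ satisfies $|X|\leqslant|\rF(X)|^{13/4}$. Therefore $|D:C|\leqslant\omega^{13}$.

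Finally, $H/D$ is abelian and $Q$ is a faithful completely reducible module for it. By Lemma \ref{nilp}(b), $H/D$ has a cyclic subgroup of index at most $\omega$, and by Lemma \ref{auto} this subgroup has order at most $\omega^{41}$. So $|H:C|\leqslant\omega^{1+41+13}=\omega^{55}$.
\end{proof}

\section{Permutation groups}

A group with trivial soluble radical permutes the simple factors of its socle. If there are $k$ factors, the trivial bound $k!$ for the order of the induced group leads to a term $\log\log\kappa$ in the exponent, as in \cite{PW}. The next lemma removes this loss for Engel maps.

\begin{lemma}\label{perm}
If $P$ is a permutation group of degree $k$, then $|P|\leqslant e^{20k}\,\omega_2(P)^7$.
\end{lemma}

\begin{proof}
Put
$$\rho(P)=20\sum_\Delta\bigl(|\Delta|-\sqrt{|\Delta|}\,\bigr),$$
where $\Delta$ runs over the orbits of $P$. Splitting an orbit into smaller sets decreases this sum. We prove by induction on $|P|$ that
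\begin{equation}\label{ind}
|P|\leqslant e^{\rho(P)}\,\omega_2(P)^7.
\end{equation}
Let $P\ne1$. For each orbit $\Delta$ with $|\Delta|>1$, choose a system $\Sigma_\Delta$ of $m_\Delta\geqslant2$ blocks of size $\ell_\Delta\geqslant1$ on which $P$ acts primitively.

\medskip\noindent{\em Case} 1. Suppose that, for some $\Delta$, either $m_\Delta<100\ell_\Delta^2$ or the group induced on $\Sigma_\Delta$ does not contain $\Alt(\Sigma_\Delta)$.

Write $m=m_\Delta$ and $\ell=\ell_\Delta$, and let $K$ be the kernel of the action on $\Sigma_\Delta$. Praeger and Saxl \cite{PS} proved that a primitive group of degree $m$ not containing the alternating group has order less than $4^m$. So in either event
$$|P:K|\leqslant(100\ell^2)^m\leqslant e^{5m\sqrt\ell}.$$
Each orbit of $K$ in $\Delta$ lies in a block, and hence
$$\rho(P)-\rho(K)\geqslant20\bigl(m\sqrt\ell-\sqrt{m\ell}\,\bigr)\geqslant5m\sqrt\ell.$$
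Thus \eqref{ind} follows from the same inequality for $K$.

\medskip\noindent{\em Case} 2. Suppose that, for every $\Delta$ with $|\Delta|>1$, we have $m_\Delta\geqslant100\ell_\Delta^2$ and the group induced on $\Sigma_\Delta$ contains $\Alt(\Sigma_\Delta)$.

Let $\bar P$ be the group induced by $P$ on the union of the sets $\Sigma_\Delta$. Its derived subgroup is a subdirect product of the simple groups $\Alt(\Sigma_\Delta)$, and is therefore a direct product of diagonal subgroups with disjoint supports \cite[p.\ 328]{scott}. Choose $\Delta_0$ with $m=m_{\Delta_0}$ as large as possible, and let $S\cong{\rm A}_m$ be the diagonal factor that acts non-trivially on $\Sigma_{\Delta_0}$. Then $S$ is normal in $\bar P$.

Let $\Gamma$ be the union of those $\Delta$ for which $S$ acts non-trivially on $\Sigma_\Delta$. For each such $\Delta$ we have $m_\Delta=m$, and since $m>6$ the stabilizers in $S$ of the blocks in $\Sigma_\Delta$ are precisely the $m$ subgroups of index $m$ in $S$. Uniting the blocks that have the same stabilizer, we obtain a $P$-invariant partition
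$$\Gamma=B_1\cup\dots\cup B_m$$
on whose parts $S$ induces the alternating group.

\smallskip
We first lift a large part of $S$ to $P$. Choose a prime $r$ with $m/4<r\leqslant m/2$. By the choice of $m$, we have $r>\ell_\Delta$ for \emph{every} $\Delta$. So an $r$-element of $P$ that stabilizes a block fixes it pointwise. Let $g_1,g_2$ be $r$-elements of $P$ whose images in $\bar P$ are the cycles $(1\ 2\ \cdots\ r)$ and $(1\ \ r+1\ \cdots\ 2r-1)$ of $S$. Then $g_i^r=1$, and $g_i$ fixes all points outside the $r$ sets $B_j$ that it moves.

Using the powers of $g_1$ and $g_2$, identify $B_1\cup\dots\cup B_{2r-1}$ with $B_1\times\{1,\dots,2r-1\}$ in such a way that $g_1,g_2$ act only on the second coordinate. The commutators of their non-trivial powers act on this coordinate as $3$-cycles with supports $\{1,i,j\}$, for all $1<i\leqslant r<j\leqslant 2r-1$. Hence $A=\langle g_1,g_2\rangle$ is the group ${\rm A}_{2r-1}$, acting on the second coordinate and fixing all other points.

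\smallskip
Let $K$ be the kernel of the action of $P$ on $\{B_1,\dots,B_m\}$. For distinct $i,j,l$, let $d$ be the order of the group induced on $B_l$ by the pointwise stabilizer of $B_i\cup B_j$ in $K$. By $3$-transitivity, $d$ does not depend on $i,j,l$. The group induced by $K$ on $B_1\cup B_2$ has order at most $\prod_{\Delta\subseteq\Gamma}(\ell_\Delta!)^2\leqslant e^{|\Gamma|}$. So the group $P^\Gamma$ induced by $P$ on $\Gamma$ satisfies
\begin{equation}\label{upper}
|P^\Gamma|\leqslant m!\,e^{|\Gamma|}d^{\,m-2}\leqslant e^{|\Gamma|}(md)^m.
\end{equation}

Let $s$ be the largest even integer with $3s\leqslant2r-1$. Since $m\geqslant100$, we have $s>m/6-2\geqslant m/7$. Choose $3s$ distinct indices $a_i,b_i,c_i$ $(1\leqslant i\leqslant s)$ in $\{1,\dots,2r-1\}$, and put
$$u=(a_1\ b_1)\cdots(a_s\ b_s)\in A.$$
If $h\in K$ fixes $B_{a_i}\cup B_{b_i}$ pointwise, then the conjugate by $h$ of $(a_i\ b_i\ c_j)\in A$ is the product of the $3$-cycles
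$$\bigl((\beta,a_i)\ \ (\beta,b_i)\ \ (\beta,c_j)h\bigr)\qquad(\beta\in B_1).$$
It is inverted by $u$. For given $i,j$ this yields $d$ distinct elements with support $B_{a_i}\cup B_{b_i}\cup B_{c_j}$. Now choose a bijection $i\mapsto j$ of $\{1,\dots,s\}$, choose one such element for each $i$, and multiply. We obtain $\nu=s!\,d^s$ distinct elements of order $3$ inverted by $u$. Since $\nu\geqslant(sd/e)^s$ and $7e<e^3$, we have $\nu^7\geqslant e^{-3m}(md)^m$. So \eqref{upper} gives
$$|P^\Gamma|\leqslant e^{4|\Gamma|}\nu^7.$$

Let $P_1$ consist of the elements of $P$ that fix all points outside $\Gamma$, and $P_2$ of those that fix all points in $\Gamma$. The involution $u$ and the $\nu$ elements above lie in $P_1$, and $P_1\times P_2\leqslant P$. Therefore $\omega_2(P)\geqslant\nu\,\omega_2(P_2)$, by Lemmas \ref{basic}(c) and \ref{count}(c). Each orbit in $\Gamma$ has at least $100$ points, so $\rho(P)-\rho(P_2)\geqslant18|\Gamma|$. Applying induction to $P_2$, we conclude that
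$$|P|=|P^\Gamma|\,|P_2|\leqslant e^{4|\Gamma|+\rho(P_2)}\bigl(\nu\,\omega_2(P_2)\bigr)^7\leqslant e^{\rho(P)}\,\omega_2(P)^7,$$
which is \eqref{ind}.
\end{proof}

\section{Simple groups}

As in \cite{PW}, we treat the groups of Lie type by passing to linear sections. The facts about orders and subgroups used below can be found in \cite{wilson}.

\begin{lemma}\label{simple}
There is an absolute constant $c_1$ such that every non-abelian simple group $S$ satisfies $\omega_2(S)\geqslant2$ and $|S|\leqslant\omega_2(S)^{c_1}$.
\end{lemma}

\begin{proof}
By the Baer--Suzuki theorem, an involution of $S$ inverts a non-trivial element of odd order. So $\omega_2(S)\geqslant2$ by Lemma \ref{count}(b). In proving the second assertion we may therefore ignore finitely many groups, and in particular the sporadic groups and the Tits group. Lemma \ref{perm} shows that $|{\rm A}_n|\leqslant\omega_2({\rm A}_n)^8$ for large $n$.

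Now let $S$ be of Lie type, of untwisted rank $n$ and with field parameter $q$. We use the convention in which the twisted groups are written ${}^2A_n(q)=\mathrm{PSU}_{n+1}(q)$, $Sz(q)$, and so on. Then $|S|\leqslant q^{4n^2}$.

\medskip\noindent{\em Case} 1. Suppose that $n<24$.

It suffices to show that $\omega_2(S)\geqslant\sqrt q$, and for this we may assume that $q\geqslant4$. Then $S$ has a section $X$ isomorphic to $\pL_2(q)$ or $Sz(q)$. The group $X$ has a cyclic subgroup $T\ne1$ of odd order whose normalizer is dihedral of order $2|T|$: we take $|T|=q-1$ if $q$ is even, and $|T|$ equal to the odd one of $(q\pm1)/2$ otherwise. Let $u$ be an involution in $\rN_X(T)$. Then $|\rC_X(u)|\geqslant q-1$ and $\rC_X(u)\cap\rN_X(T)=\langle u\rangle$. Hence $u$ inverts at least $(q-1)/2$ conjugates of $T$, and Lemma \ref{count}(b) gives $\omega_X(u)\geqslant(q+1)/2\geqslant\sqrt q$.

\medskip\noindent{\em Case} 2. Suppose that $n\geqslant24$.

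Put $s=2\lfloor n/12\rfloor$, so that $s\geqslant n/12$ and $3s\leqslant n/2$. The group $S$ is classical and has a section $\pL_{3s}(q)$, inside the stabilizer of a subspace of dimension $3s$ of the natural module (totally singular, if there is a form). For $g\in\GL_s(q)$ define linear maps of $\F_q^s\oplus\F_q^s\oplus\F_q^s$ by
$$u\colon(a,b,c)\mapsto(b,a,c),\qquad x_g\colon(a,b,c)\mapsto(cg^{-1},a,bg).$$
They have determinant $1$, as $s$ is even. Each $x_g$ has order $3$ and is inverted by the involution $u$, and the elements $x_g$ are distinct modulo scalars. By Lemma \ref{count}(c),
$$\omega_2(S)\geqslant|\GL_s(q)|\geqslant q^{s^2/2}\geqslant q^{n^2/288},$$
and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{parts}${\rm(b)}]
By Lemma \ref{basic}(c) we may assume that $\rR(G)=1$ and $G\neq1$. Put $\omega=\omega_2(G)$, and let $S_1,\dots,S_k$ be the simple factors of the socle of $G$. By Lemmas \ref{basic}(c) and \ref{simple},
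$$2^k\leqslant\prod_i\omega_2(S_i)\leqslant\omega.$$
Let $K$ be the kernel of the action of $G$ on $\{S_1,\dots,S_k\}$. It embeds in $\prod\Aut(S_i)$. Each $S_i$ is generated by two elements, so $|\Aut(S_i)|\leqslant|S_i|^2$, and Lemma \ref{simple} gives $|K|\leqslant\omega^{2c_1}$. By Lemma \ref{perm},
$$|G:K|\leqslant e^{20k}\omega^7\leqslant2^{29k}\omega^7\leqslant\omega^{36}.$$
So we can take $c_0=2c_1+36$.
\end{proof}

\section{Primitive roots}

It remains to prove Theorem \ref{arith}. Throughout this section $\delta=10^{-6}$ and $b=6/\delta$, and $\zeta_n$ denotes a primitive $n$th root of unity. We use the following result \cite[Theorem 1.2]{OAI}.

\begin{zerofree}
Let $K$ be a cyclotomic field containing $\zeta_{12}$, and let $\psi$ be a Hecke character of $K$ of finite order. Then $L_K(s,\psi)$ has no zeros with $\mathrm{Re}\,s>1-\delta$.
\end{zerofree}

The essential point is that $\delta$ does not depend on $K$. Its value affects only the number $10^{14}$.

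Write $f=(t-1)^mg$, where $g\in\Z[t,t^{-1}]$ and $g(1)\ne0$. Call a set of primes \emph{admissible} if none of its members divides $6m\,g(1)$, and if for any two distinct members $r,r'$ there is no root of $g$ of multiplicative order $r$ in characteristic $r'$.

\begin{lemma}\label{admissible}
Every infinite set of primes has admissible subsets of every finite size.
\end{lemma}

\begin{proof}
Discard the primes dividing $6m\,g(1)$, and let $r$ be one of the others. As $g$ is non-zero modulo $r$, it has only finitely many roots in characteristic $r$. Also $g(\zeta_r)\ne0$, because $g(\zeta_r)\equiv g(1)$ modulo $\zeta_r-1$. If $g$ has a root of order $r$ in characteristic $r'$, then $r'$ divides the norm of $g(\zeta_r)$. Thus each choice of $r$ rules out only finitely many other primes, and the members can be chosen one at a time.
\end{proof}

Fix an admissible set $\{r_1,\dots,r_k\}$ with $k=b^2$. Our aim is to show that the conclusion of Theorem \ref{arith} holds for at least one $r_j$. Put
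$$\cE_j=\{f(\zeta)\mid\zeta\hbox{ a primitive $r_j$th root of unity}\},\qquad\cE=\cE_1\cup\dots\cup\cE_k.$$
These are finite sets of non-zero algebraic integers. Choose a positive multiple $M$ of $12m^2$ that is divisible by each $r_j$ exactly once, and by every prime dividing the norm of an element of $\cE$. Let
$$K=\Q(\zeta_M),\qquad L=K(\alpha^{1/M}\mid\alpha\in\cE).$$
The extension $L/K$ is abelian, and only primes dividing $M$ ramify in $L/\Q$.

Let $v_i$ be the normalized valuation of $K$ at a prime above $r_i$. Since $r_i$ divides $M$ exactly once, $v_i(\zeta-1)=1$ for each primitive $r_i$th root of unity $\zeta$. Together with admissibility, this shows that for $\alpha\in\cE_j$ we have
\begin{equation}\label{val}
v_j(\alpha)=m,\qquad v_i(\alpha)=0\quad(i\ne j).
\end{equation}
The map $\alpha\mapsto\zeta_M^{v_1(\alpha)+\dots+v_k(\alpha)}$ is a homomorphism on $K^\times$ that is trivial on $M$th powers. So by Kummer theory there is an element $\sigma\in\Gal(L/K)$ with
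\begin{equation}\label{sigma}
\sigma(\alpha^{1/M})=\zeta_M^m\,\alpha^{1/M}\qquad\hbox{for all }\alpha\in\cE.
\end{equation}

Let $\cP$ be the set of prime ideals $\fp$ of $K$ whose norm $N\fp$ is a prime not dividing $M$ and whose Frobenius automorphism in $L/K$ is $\sigma$. For these ideals $N\fp\equiv1\pmod M$. We call a rational prime $\ell$ \emph{critical} for $\fp$ if it divides $N\fp-1$ but not $M$.

\begin{lemma}\label{small}
Let $\fp\in\cP$ have norm $p$, and let $\alpha\in\cE$. Suppose that there is no critical prime $\ell$ for which $\alpha$ is an $\ell$th power modulo $\fp$. Then the image of $\alpha$ generates the subgroup of index $m$ in $\F_p^\times$.
\end{lemma}

\begin{proof}
The image is non-zero by the choice of $M$; let $I$ be the index of the subgroup that it generates. By \eqref{sigma} we have $\alpha^{(p-1)/M}\equiv\zeta_M^m\pmod\fp$. The two sides have orders $M/\gcd(M,I)$ and $M/m$, and so $\gcd(M,I)=m$. Since $m^2$ divides $M$, each prime factor of $M$ occurs to a higher power in $M$ than in $m$. It follows that $I/m$ is coprime to $M$. Any prime factor $\ell$ of $I/m$ would thus be critical, and $\alpha$ would be an $\ell$th power modulo $\fp$.
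\end{proof}

From now on $X$ is a large real number, and implied constants may depend on $f$, $M$ and $r_1,\dots,r_k$. Let $\cP(X)$ be the set of those $\fp\in\cP$ with $N\fp\leqslant X$ all of whose critical primes are at least $X^{1/b}$.

\begin{lemma}\label{sieve}
We have $|\cP(X)|\gg X/(\log X)^2$.
\end{lemma}

\begin{proof}
Let $d\leqslant X$ be squarefree and coprime to $M$. Consideration of ramification shows that $L\cap\Q(\zeta_d)=\Q$. Hence
$$\Gal(L(\zeta_d)/K)\cong\Gal(L/K)\times(\Z/d\Z)^\times.$$
The characters of this abelian group correspond to primitive Hecke characters $\psi$ of $K$ of finite order, with conductors of norm $O(d^{[K:\Q]})$. By the zero-free theorem and the functional equation, the non-trivial zeros of $L_K(s,\psi)$ have real part between $\delta$ and $1-\delta$. The truncated explicit formula and the standard bound for the number of zeros in a horizontal strip (see \cite[Chapter 5]{IK}) therefore give
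$$\sum_{N\fp\leqslant X}\psi(\fp)\log N\fp=a_\psi X+O\bigl(X^{1-\delta}(\log X)^2\bigr)$$
uniformly in $d$ and $\psi$, where $a_\psi$ is $1$ if $\psi$ is trivial and $0$ otherwise. The prime ideals that divide $Md$ or whose norm is not prime can be absorbed in the error term. Using orthogonality to pick out the element $(\sigma,1)$, we obtain
\begin{equation}\label{level}
\sum_{\substack{\fp\in\cP,\ N\fp\leqslant X\\ d\,\mid\,N\fp-1}}\log N\fp=\frac{X}{[L:K]\,\varphi(d)}+O\bigl(X^{1-\delta}(\log X)^2\bigr).
\end{equation}

We now sift the numbers $N\fp-1$, with weights $\log N\fp$, by the primes $\ell<z=X^{1/b}$ not dividing $M$. The local densities are $1/(\ell-1)$, so the linear sieve applies \cite[Chapter 12]{FI}. Take the level $D=z^3=X^{\delta/2}$. The errors in \eqref{level} for $d\leqslant D$ sum to $O(X^{1-\delta/2}(\log X)^2)$, and the lower bound function of the linear sieve is positive at $\log D/\log z=3$. Hence
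$$\sum_{\fp\in\cP(X)}\log N\fp\gg X\prod_{\ell<z,\ \ell\nmid M}\Bigl(1-\frac1{\ell-1}\Bigr)\gg\frac X{\log X},$$
and the lemma follows.
\end{proof}

Let $\fp\in\cP(X)$. Say that a critical prime $\ell$ \emph{spoils} the index $j$ if some element of $\cE_j$ is an $\ell$th power modulo $\fp$. The counting argument in the next proof is that of Matthews \cite{matthews} and of Gupta and Murty \cite{GM}.

\begin{lemma}\label{spoil}
Only $O(X^{1-1/b^2})$ of the ideals $\fp\in\cP(X)$ have a critical prime that spoils $b$ or more indices.
\end{lemma}

\begin{proof}
Put $y=X^{1-1/b}$. For such an ideal $\fp$ there are elements $\alpha_1,\dots,\alpha_b$, taken from $b$ different sets $\cE_j$, whose images modulo $\fp$ generate a group of order less than $y$. There are $O(1)$ choices for these elements, so we may fix them. They are multiplicatively independent, by \eqref{val}.

There are more than $y$ products $\prod\alpha_i^{n_i}$ with $0\leqslant n_i\leqslant y^{1/b}$, and so two of them are congruent modulo $\fp$. Thus $\fp$ divides
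$$\prod_{n_i>0}\alpha_i^{n_i}-\prod_{n_i<0}\alpha_i^{-n_i}$$
for some non-zero integer vector $(n_1,\dots,n_b)$ with all $|n_i|\leqslant y^{1/b}$. There are $O(y)$ such vectors. Each gives a non-zero algebraic integer whose norm has absolute value at most $\exp(O(y^{1/b}))$, and which therefore has $O(y^{1/b})$ prime ideal factors. So the number of ideals $\fp$ is $O(y^{1+1/b})=O(X^{1-1/b^2})$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{arith}$]
By Lemmas \ref{sieve} and \ref{spoil}, for large $X$ there are $\gg X/(\log X)^2$ ideals $\fp\in\cP(X)$ for which each critical prime spoils fewer than $b$ indices. An ideal in $\cP(X)$ has fewer than $b$ critical primes, because they are all at least $X^{1/b}$ and their product is less than $X$. Since $k=b^2$, each of these ideals leaves some index unspoiled.

Letting $X$ tend to infinity, we find an index $j$ that is unspoiled for infinitely many $\fp$, and hence for infinitely many primes $p=N\fp$. The elements of order $r_j$ in $\F_p^\times$ are the images of the primitive $r_j$th roots of unity. So by Lemma \ref{small} these primes $p$ have the required property for $r=r_j$.

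We have shown that no admissible set of size $b^2$ consists entirely of exceptional primes. By Lemma \ref{admissible}, there are only finitely many exceptional primes. If $f=t-1$, then every set of primes greater than $3$ is admissible, and so the number of exceptions is at most $b^2+1<10^{14}$.
\end{proof}

We end by noting that an arithmetic statement of this kind cannot be avoided in answering the question of Popovi\'c and Wilson. Let $G$ satisfy the hypothesis of Theorem \ref{main}, and suppose that the cyclic subgroup $C$ constructed in the proof is non-trivial. It acts faithfully and completely reducibly on $\rF(G)/\Phi(\rR(G))$. By Lemma \ref{basic}(b), applied to a generator of $C$, there are at most $\log_2(\kappa+1)$ non-trivial irreducible summands. Each is the additive group of a finite field $E$, on which $C$ acts through a subgroup $H$ of $E^\times$, and for one of them
$$|G:\rF(G)|\leqslant(\kappa+1)^c\,|H|^{\log_2(\kappa+1)}.$$
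Moreover $|E^\times:\langle h-1\rangle|\leqslant\kappa$ for all $h\in H\setminus\{1\}$. Thus any family of groups with $\kappa$ bounded and $|G:\rF(G)|$ unbounded yields arbitrarily large multiplicative subgroups $H$ of finite fields for which all the elements $h-1$ with $h\neq1$ generate subgroups of bounded index.

\end{document}
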